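# Minimax Rates for Causal Inference with High-Dimensional Treatments

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constants, the minimax risk for estimating the mean potential outcomes of a treatment with $k$ levels from $n$ observations and black-box nuisance estimates. Kramer, Kennedy and Opper (2026) proved the bound $s\log(k)/n+(s/k)(\delta_n\epsilon_n)^2$ for $s$-sparse effects, assuming nearly uniform treatment probabilities and a sample size of at least order $k\log k$. We first remove both assumptions and sharpen the logarithm. We then give one formula for the minimax risk that holds for all $n$ and $k$, all treatment probabilities, level-specific nuisance errors, and every compact effect class that is closed under shrinking coordinates toward zero. This includes exact, approximate and structured sparsity. We also find the minimax risk when the intercept is unknown, and show that no estimator can adapt to both the sparsity and the nuisance error. Finally, we find the minimax risk for sparse vector treatments, where the nuisance term is $(\delta_n\epsilon_n)^2$ in place of the earlier bound $s(\delta_n\epsilon_n)^2$.

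## 1 Introduction

Studies of hospitals, schools or drug regimens often compare many treatments while observing each only a few times. The target is then a long vector of mean potential outcomes, and accurate estimation requires some structure on that vector.

Kramer, Kennedy and Opper (2026), henceforth KKO, studied this problem when at most $s$ of the $k$ means differ from a known intercept. Their main theorem bounds the mean squared error, weighted by the treatment probabilities, by a constant times
$$
\frac{s\log k}{n}+\frac sk(\delta_n\epsilon_n)^2. \tag{1}
$$
Here $\delta_n$ and $\epsilon_n$ bound the errors of the estimated propensity scores and regressions. The theorem requires every treatment probability to be of order $1/k$, and $n\gtrsim\max\{k,s^4/k^2\}\log k$.

KKO give lower bounds for the two terms, but these do not determine the minimax risk. The first contains $\log(k/s)$ in place of $\log k$. The second is proved in a different model, in which one level has probability bounded away from zero, so for large $k$ it lies outside the setting of (1). They leave optimality open under approximate sparsity and for vector treatments.

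### 1.1 Our Contributions

* In Section 3.3, we *strengthen the main theorem of KKO*. Theorem 1 has the sharp logarithm and no condition on the treatment probabilities or the sample size. Theorem 2 gives a bound for general effect classes.
* In Section 3.4, we *determine the minimax risk* in a single structure-agnostic model (Theorem 3). Corollary 1 evaluates it under exact and approximate sparsity.
* In Sections 4.1 and 4.2, we *find the cost of an unknown intercept or unknown sparsity*. In both cases the factor $s/k$ in (1) is lost (Theorem 4, Proposition 1 and Theorem 5).
* In Section 4.3, we *determine the minimax risk for vector treatments* (Theorem 6).

### 1.2 Related Work

The structure-agnostic framework is due to Balakrishnan, Kennedy and Wasserman (2023). They also noted that plug-in estimators are better when the nuisance errors are very small; see also Liu, Mukherjee and Robins (2026). Jin and Syrgkanis (2025) proved that doubly robust estimation of the average treatment effect is optimal in this framework. Our Lemma 6 adapts their construction, which builds on Robins et al. (2009). Gu et al. (2026) study low-dimensional targets in a different framework, in which the statistician has access to the learner's function class.

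In the Gaussian sequence model, minimax rates are classical for quadratically convex solid sets (Donoho, Liu and MacGibbon, 1990) and for $\ell_q$ balls (Donoho and Johnstone, 1994). For convex and star-shaped sets they are determined implicitly by local entropy (Neykov, 2022; Prasadan and Neykov, 2024). Jia and Polyanskiy (2025) relate estimation to testing over convex orthosymmetric sets. Our Lemmas 1 and 2 give an explicit formula for every compact solid set, which to our knowledge is new.

The prior in Lemma 2 plants a maximizer of the noise. This is in the spirit of the Bayesian proofs of the spread lemma (Mossel et al., 2025) and of the majorizing measure theorem (Zadik, 2026; Pathak and Zhivotovskiy, 2026). Its information step follows Russo and Zou (2016). Theorem 5 applies standard model selection (Birgé and Massart, 2001) to a doubly robust loss, as in KKO and Foster and Syrgkanis (2023). The sparsification step for Theorem 6 follows Rigollet and Tsybakov (2011).

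## 2 Setup & Notation

We observe $n$ iid copies of $Z=(X,A,Y)$, with empirical measure $\mathbb P_n$. Until Section 4.2, the treatment takes values in $\mathcal A=\{1,\dots,k\}$. Let
$$
\mu_a(x)=\mathbb E(Y\mid X=x,A=a),\qquad \pi_a(x)=\mathbb P(A=a\mid X=x)>0,\qquad \varpi_a=\mathbb P(A=a).
$$
The target is $\theta_a=\int\mu_a\,dP_X$. It equals $\mathbb E(Y^a)$ under consistency and no unmeasured confounding.

Pilot estimates $\hat\mu,\hat\pi$ come from an independent fold $D_1$. Except in Theorem 1, we treat them as fixed. Their errors are
$$
\delta_n(a)=\|\pi_a/\hat\pi_a-1\|_{L_2(P_X)},\qquad \epsilon_n(a)=\|\mu_a-\hat\mu_a\|_{L_2(P_X)}.
$$
As in KKO, outcomes and regression estimates are bounded. We rescale so that $|Y|,|\hat\mu|\le1$.

Let $w$ be a positive probability vector that serves as a proxy for $\varpi$. Write $\langle f,h\rangle_w=\sum_aw_af_ah_a$, with norm $\|\cdot\|_w$, and $w(S)=\sum_{a\in S}w_a$. For a constant $B\ge2$, the overlap condition is
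$$
\hat\pi_a(x)\ge w_a/B\quad\text{and}\quad \mathbb E\{\pi_a(X)/\hat\pi_a(X)\}\le B\qquad\text{for all }a,x. \tag{O}
$$
The second part holds whenever $\delta_n(a)\le1$.

Operations on vectors and inequalities between them are coordinatewise, $1_S$ is the indicator vector of $S$, and $g\sim N(0,I_k)$. Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $B$.

## 3 Estimation and Minimax Optimality

### 3.1 Setup & Model Assumption

We assume that
$$
\theta_a=\psi_0+\psi_a,\qquad \psi\in\Psi,
$$
where $\psi_0\in[-1,1]$ is known and $\Psi\subseteq[-2,2]^k$ is nonempty and compact. We require $\Psi$ to be *solid*: if $h\in\Psi$ and $|h'|\le|h|$, then $h'\in\Psi$.

The model of KKO is $\Psi_s=\{h\in[-2,2]^k:\|h\|_0\le s\}$, with $1\le s\le k$. Other solid classes are $\ell_q$ balls, weak $\ell_q$ balls, and vectors whose support lies in some member of an arbitrary family of sets, such as groups or subtrees.

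Our rates are stated in terms of
$$
N_\Psi(z)=\max_{h\in\Psi}\sum_aw_a\min(h_a^2,z_a^2)=\max\{\|h\|_w^2:h\in\Psi,\ |h|\le|z|\}. \tag{2}
$$
This is the squared size of the largest effect vector that fits inside an error of size $|z|$.

### 3.2 Proposed Estimator

**First Stage.** Compute the doubly robust estimates
$$
T_a=\mathbb P_n\Big[\frac{1(A=a)}{\hat\pi_a(X)}\{Y-\hat\mu_a(X)\}+\hat\mu_a(X)\Big].
$$
Let $\tilde\psi_a$ be $T_a-\psi_0$ truncated to $[-2,2]$.

**Second Stage.** Keep the most informative set of levels that the class allows:
$$
\hat S\in\arg\max_S\Big\{\sum_{a\in S}w_a\tilde\psi_a^2:\ \tfrac12\tilde\psi1_S\in\Psi\Big\},\qquad \hat\psi=\tilde\psi1_{\hat S}. \tag{3}
$$
For $\Psi=\Psi_s$, this keeps the $s$ levels with the largest values of $w_a\tilde\psi_a^2$.

### 3.3 Error Guarantee

We begin with the setting of KKO, keeping only their overlap and boundedness assumptions.

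**Theorem 1.** *Let $D_1$ have size $n$ and treatment proportions $\hat\varpi_a$. Assume $\|\psi\|_0\le s$, and $\hat\varpi_a\le B\hat\pi_a(X)$ almost surely for all $a$. Let $\hat\psi$ be (3) with $\Psi=\Psi_s$ and $w=\hat\varpi$, setting $\tilde\psi_a=0$ if $\hat\varpi_a=0$. Then, for all $n$, $k$, $s$ and $\varpi$,*
$$
\mathbb E\sum_a\varpi_a(\hat\psi_a-\psi_a)^2\lesssim\frac sn\log\Big(1+\frac{k_n}s\Big)+\mathbb E\max_{|S|\le s}\sum_{a\in S:\,\hat\varpi_a>0}\varpi_a\{\delta_n(a)\epsilon_n(a)\}^2,
$$
*where $k_n=\sum_a\min(1,n\varpi_a)\le\min(k,n)$.*

Under the assumptions of KKO, this gives $s\log(ek/s)/n+(s/k)(\delta_n\epsilon_n)^2$, with no condition on $n$. In general, $k$ enters only through $k_n$, which is of the order of the expected number of observed levels. The first term therefore stays small even when $k$ is far larger than $n$.

**Theorem 2.** *Let $\Psi$ be solid, let $\psi\in\Psi$, and assume (O). Then the estimator (3) satisfies*
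$$
\mathbb E\|\hat\psi-\psi\|_w^2\lesssim\mathbb E N_\Psi\big(g/\sqrt{nw}\big)+N_\Psi(\delta_n\epsilon_n).
$$

The first term is an oracle rate and the second is a doubly robust nuisance term. The estimator uses neither the nuisance errors nor $P_X$.

### 3.4 Minimax Lower Bounds

#### 3.4.1 Setup

Fix an atomless covariate law $P_X$ and error levels $\delta,\epsilon\in[0,1]^k$. Write $\bar\mu_a=\int\hat\mu_a\,dP_X$. We call the pilots

* *regular* if $\sum_a\hat\pi_a=1$, $\ w_a/B\le\hat\pi_a\le Bw_a$ and $|\hat\mu|\le1/2$;
* *centered* if $|\bar\mu_a-\psi_0|\le\epsilon_a/4$ for all $a$.

For example, $\hat\pi_a=w_a$ and $\hat\mu_a=\psi_0\in[-1/2,1/2]$ are regular and centered.

Let $\mathcal P$ consist of all laws with covariate law $P_X$ such that $|Y|\le1$, $\psi\in\Psi$, $\delta_n(a)\le\delta_a$ and $\epsilon_n(a)\le\epsilon_a$ for all $a$. Since propensity scores sum to one, the error at one level is limited by the errors at the others. This leads to the effective error
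$$
\delta_a^*=\min\Big\{\delta_a,\ \frac1{w_a}\sum_{a'\ne a}w_{a'}\delta_{a'}\Big\}.
$$
It differs from $\delta_a$ for at most one level. If $\delta$ is constant and $\max_aw_a\le1/2$, then $\delta^*=\delta$.

#### 3.4.2 Minimax Rate

**Theorem 3.** *Let $\Psi$ be solid, and define*
$$
\mathcal R=\mathbb E\max_{h\in\Psi}\sum_{a=1}^kw_a\min\Big\{h_a^2,\ \epsilon_a^2,\ \frac{g_a^2}{nw_a}+(\delta_a^*\epsilon_a)^2\Big\}.
$$
*For all $n,k,w,\delta,\epsilon$ and all regular centered pilots,*
$$
\inf_{\hat\psi}\sup_{P\in\mathcal P}\mathbb E_P\|\hat\psi-\psi\|_w^2\asymp\mathcal R.
$$
*The upper bound holds for all regular pilots. Both bounds also hold for the loss $\sum_a\varpi_a(P)(\hat\psi_a-\psi_a)^2$.*

The three entries of the minimum are the errors of reporting no effect, of the plug-in estimate, and of the doubly robust estimate. Centered pilots are thus least favorable. The rate is attained by (3) after truncating $T_a$ to $[\bar\mu_a-\epsilon_a,\bar\mu_a+\epsilon_a]$.

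**Corollary 1.** *(a) Let $\Psi=\Psi_s$, and let $v_1\ge\dots\ge v_k$ be the ordered values of $w_a\epsilon_a^2$. Then*
$$
\mathcal R\asymp\sum_{j\le s}\min\Big(v_j,\frac1n\Big)+s\max_{s\le m\le k}\min\Big\{v_m,\frac{\log(em/s)}n\Big\}+\max_{|S|\le s}\sum_{a\in S}w_a(\delta_a^*\epsilon_a)^2.
$$
*(b) Let $k\ge2$ and $w_a=1/k$, and let $\delta,\epsilon$ be constant across levels. Let $\Psi=\{h\in\Psi_s:\|h\|_q\le R\}$ with $0<q\le2$ and $0<R\le\infty$. Then*
$$
\mathcal R\asymp\max_{1\le j\le s}\ \frac jk\min\Big\{\epsilon^2,\ R^2j^{-2/q},\ \frac kn\log\frac{ek}j+(\delta\epsilon)^2\Big\}.
$$

Taking $R=\infty$ in (b) gives the minimax rate for exact sparsity with nearly uniform treatment probabilities:
$$
\min\Big\{\frac sk\epsilon^2,\ \frac{s\log(ek/s)}n+\frac sk(\delta\epsilon)^2\Big\}. \tag{4}
$$
Taking $s=k$ gives the rate under approximate sparsity.

**Remark 1 (Accurate regressions).** If $\epsilon^2\gtrsim\min\{1,(k/n)\log(ek/s)\}$, the estimator of Theorem 2 attains (4) without knowing $\delta$ or $\epsilon$. For smaller $\epsilon$, the first entry of (4) is the minimum, and (1) overstates the minimax risk. This can occur when the regression pools information across levels.

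**Remark 2 (Unknown covariate law).** The optimal estimator uses $P_X$ only through $\bar\mu$. Replacing $\bar\mu_a$ by $\mathbb P_n\hat\mu_a$ moves the truncated estimate by at most $|\mathbb P_n\hat\mu_a-\bar\mu_a|$. By Lemma 1, this adds $O(1/n)$ to the risk bound.

## 4 Extensions

### 4.1 Unknown Intercept

Let $\mathcal P'$ be defined as $\mathcal P$, but with $\theta=c\mathbf 1+\psi$ for some unknown $c\in\mathbb R$ and some $\psi\in\Psi$. Here $\psi_0$ is just the constant at which the pilots are centered.

**Theorem 4.** *Let $\Psi$ be solid, let $\max_aw_a\le1/2$, and let $\delta,\epsilon$ be constant across levels. For regular centered pilots,*
$$
\inf_{\hat\theta}\sup_{P\in\mathcal P'}\mathbb E_P\|\hat\theta-\theta\|_w^2\asymp\mathcal R+\min(\epsilon^2,1/n)+(\delta\epsilon)^2.
$$
*The upper bound holds for all regular pilots.*

Nuisance errors can shift all $k$ means together, and sparsity gives no protection against such a shift. Remark 10 of KKO, on estimating the intercept, concerns the deviations $\psi$. Theorem 4 shows that for the mean potential outcomes themselves the factor $s/k$ cannot be kept.

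### 4.2 Unknown Sparsity

The estimator in Theorem 1 uses $s$ but not the nuisance errors. No estimator can do without both.

**Proposition 1.** *Let $k\ge2$, $w_a=1/k$, $\psi_0=0$, $1\le s\le k$ and $\delta,\epsilon\in(0,1]$. There are regular pilots, a law $P_0$ with $\|\psi\|_0\le s$ at which the pilots are exact, and laws $P_\lambda$ with $\psi=0$ and nuisance errors at most $\delta,\epsilon$, such that every estimator satisfies*
$$
\mathbb E_{P_0}\|\hat\psi-\psi\|_w^2+\max_\lambda\mathbb E_{P_\lambda}\|\hat\psi\|_w^2\gtrsim\frac sk(\delta\epsilon)^2.
$$

Take $s=k$ and $(\delta\epsilon)^2\gg k/n$. An estimator with risk $O(k/n)$ at $P_0$ then has risk of order at least $(\delta\epsilon)^2$ at a law with no effects at all. The next theorem shows that an adaptive estimator need pay no more than this.

From here on, $\mathcal A$ is a finite set with counting measure or a Euclidean set with Lebesgue measure. Both $w$ and $\pi_\cdot(x)$ are densities, and sums over $a$ become integrals. Let $V_1,\dots,V_k$ be any bounded functions on $\mathcal A$. Define
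$$
\mathcal F_S=\{f\in\operatorname{span}(1,V_j:j\in S):\|f\|_\infty\le3\},\qquad p_j=\frac{1+j\log(ek/j)}n,\qquad p_0=\frac1n,
$$
$$
\ell_f(Z)=\frac{w_Af_A}{\hat\pi_A(X)}\{Y-\hat\mu_A(X)\}+\langle\hat\mu_\cdot(X),f\rangle_w. \tag{5}
$$
Let $\hat\theta$ minimize $\|f\|_w^2-2\mathbb P_n\ell_f+Kp_{|S|}$ over $S\subseteq\{1,\dots,k\}$ and $f\in\mathcal F_S$.

**Theorem 5.** *Assume (O). For a suitable constant $K=K(B)$,*
$$
\mathbb E\|\hat\theta-\theta\|_w^2\lesssim\min_S\min_{f\in\mathcal F_S}\{\|f-\theta\|_w^2+p_{|S|}\}+\|\delta_n\epsilon_n\|_w^2.
$$

With level indicators as features, this gives $s\log(ek/s)/n+(\delta\epsilon)^2$ without knowledge of $s$, $\psi_0$, $\delta$ or $\epsilon$.

### 4.3 Vector Treatments

Let $\mathcal A=\{0,1\}^k$ or $[0,1]^k$, and assume $\theta_a=\psi_0+a^T\psi$ with $\|\psi\|_0\le s$. Under restricted eigenvalue conditions, Theorems 5 and 6 of KKO give the rate $s\log(k)/n+s(\delta_n\epsilon_n)^2$.

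Under (O), our Theorem 5 with $V_j(a)=a_j$ gives $s\log(ek/s)/n+(\delta\epsilon)^2$ in the loss $\|\cdot\|_w^2$. It needs no eigenvalue condition, and the nuisance term is smaller by a factor of $s$. We now show that this estimator is optimal.

**Theorem 6.** *Suppose that the eigenvalues of $\int aa^Tw_a\,da$ are at least $\tau>0$, and that no point has $w$-mass above $1/2$. Let $\delta,\epsilon\in[0,1]$ be constant, and let the pilots be regular and centered. Define $\mathcal P$ as in Section 3.4.1, with the sparse linear model in place of $\psi\in\Psi$. Then*
$$
\inf_{\hat\theta}\sup_{P\in\mathcal P}\mathbb E_P\|\hat\theta-\theta\|_w^2\asymp\max_{1\le j\le s}\min\Big\{\frac{\epsilon^2}j,\ \frac{j\log(ek/j)}n\Big\}+(\delta\epsilon)^2,
$$
*with constants depending on $B$ and $\tau$. The same holds if the intercept is unknown. For $\epsilon\ge n^{-1/2}$, the estimator of Theorem 5 attains this rate.*

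The first term equals $s\log(ek/s)/n$ when $n\epsilon^2\ge s^2\log(ek/s)$.

## 5 Discussion

For a multi-valued treatment, the structure-agnostic minimax risk is the expected squared size of the largest effect vector that fits inside the first-stage error. This holds for every solid class and all treatment probabilities. The nuisance term benefits from sparsity when the intercept and the sparsity are known, and this benefit is lost in each of the settings of Section 4.

Some limitations remain.

* We have not tried to obtain sharp constants.
* The lower bounds are for centered pilots. Particular uncentered pilots can reveal the support and make the problem easier.
* Theorems 2 to 6 use weights satisfying (O). Only Theorem 1 learns the weights from treatment counts.
* Theorems 4 and 6 take the nuisance error levels to be constant across treatments.
* The estimator in Theorem 1 requires only a sort, but the others can involve a combinatorial search.

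## A Additional Results

By (2), $N_\Psi(z)$ is nondecreasing in $|z|$ and $N_\Psi^{1/2}$ is subadditive. Also $N_\Psi(z)\le\|z\|_w^2$, and $N_\Psi(cz)\le c^2N_\Psi(z)$ for $c\ge1$. With $\Psi_\epsilon=\{h\in\Psi:|h|\le\epsilon\}$, which is solid, we have
$$
\mathcal R\asymp\rho+N_\Psi(\delta^*\epsilon),\qquad\text{where }\rho=\mathbb EN_{\Psi_\epsilon}(g/\sqrt{nw}). \tag{6}
$$

### A.1 Estimation over Solid Sets

**Lemma 1.** *Let $\Psi\subset\mathbb R^k$ be compact and solid, and let the weights be nonnegative. For any $\tilde\psi\in\mathbb R^k$ and $\psi\in\Psi$, rule (3) satisfies $\|\hat\psi-\psi\|_w^2\le34N_\Psi(\tilde\psi-\psi)$.*

*Proof.* Write $x=\tilde\psi$, $z=x-\psi$ and $\hat h=\frac12x1_{\hat S}\in\Psi$. Put $m_a=\min(\psi_a^2,z_a^2)$ and $\hat m_a=\min(\hat h_a^2,z_a^2)$. Both $\sum_aw_am_a$ and $\sum_aw_a\hat m_a$ are at most $N_\Psi(z)$.

By solidity, $S_0=\{a:|x_a|\le2|\psi_a|\}$ is feasible in (3). Off $S_0$ we have $|\psi_a|<|x_a|/2<|z_a|\le3|x_a|/2$. There are four cases.

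* If $a\notin\hat S\cup S_0$, the squared error is $\psi_a^2=m_a$.
* If $a\in\hat S\cap S_0$, then $|z_a|\le3|\psi_a|$, so the squared error is $z_a^2\le9m_a$.
* If $a\in\hat S\setminus S_0$, then $\hat m_a=x_a^2/4$, so the squared error is $z_a^2\le9\hat m_a$.
* If $a\in S_0\setminus\hat S$, then $|z_a|$ or $|x_a|$ is at least $|\psi_a|/2$, so the squared error is $\psi_a^2\le4m_a+4x_a^2$.

Optimality of $\hat S$ gives
$$
\sum_{S_0\setminus\hat S}w_ax_a^2\le\sum_{\hat S\setminus S_0}w_ax_a^2\le4\sum_aw_a\hat m_a.
$$
The total error is therefore at most $9\sum_aw_am_a+25\sum_aw_a\hat m_a$. ∎

In the next two lemmas, $\Gamma\subset\mathbb R^k$ is compact and solid, and $N_\Gamma$, norms and inner products have unit weights. The vector $\sigma$ consists of independent uniform signs. The random vector $\zeta$ may have dependent coordinates, and satisfies
$$
\mathbb Ee^{\langle u,\zeta\rangle}\le e^{\|u\|^2/2}\qquad\text{for all }u\in\Gamma. \tag{7}
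$$

**Lemma 2.** *Let $(Q_\gamma)_{\gamma\in\Gamma}$ be laws with $\mathbb E_\sigma\mathrm{KL}(Q_{\sigma\gamma}\|Q_0)\le\|\gamma\|^2/2$ for all $\gamma\in\Gamma$. Then*
$$
\inf_{\hat\gamma}\sup_{\gamma\in\Gamma}\mathbb E_{Q_\gamma}\|\hat\gamma-\gamma\|^2\ge\frac1{1792}\mathbb EN_\Gamma(\zeta).
$$

*Proof.* **Construction.** Let $h\in\Gamma$ be a measurable function of $|\zeta|$ with $0\le h\le|\zeta|$ and $\|h\|^2=N_\Gamma(\zeta)$. Take $\sigma$ independent of $\zeta$, and put $H=\sigma h$ and $\eta=(\sigma,|\zeta|)$. Draw the data from $Q_{H/4}$.

Given an estimator $\hat\gamma$, let $U$ be a nearest point of $\Gamma$ to $4\hat\gamma$. Then $\|U-H\|\le8\|\hat\gamma-H/4\|$. By data processing, the mutual information satisfies
$$
I(\eta;U)\le\mathbb E\,\mathrm{KL}(Q_{H/4}\|Q_0)\le\mathbb E\|H\|^2/32. \tag{8}
$$

**Test function.** Define
$$
G(\eta,u)=\sum_a\sigma_a\operatorname{sign}(u_a)\min(|\zeta_au_a|,u_a^2).
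$$
For fixed $u\in\Gamma$, average over $\sigma$ and apply (7) at $\sigma u/2\in\Gamma$. This gives
$$
\mathbb Ee^{G(\eta,u)/2}\le\mathbb E\prod_a\cosh(\zeta_au_a/2)=\mathbb Ee^{\langle\sigma u/2,\zeta\rangle}\le e^{\|u\|^2/8}.
$$
The Donsker–Varadhan inequality then yields
$$
\mathbb E\{G(\eta,U)/2-\|U\|^2/8\}\le I(\eta;U). \tag{9}
$$

We next show that $G(\eta,u)\ge\frac12\|u\|^2-\frac32\|u-H\|^2$. Put $x=\sigma_au_a$, so that $(u_a-H_a)^2=(x-h_a)^2$. If $x\le0$, the $a$th term of $G$ is at least $-x^2$, and $(x-h_a)^2\ge x^2$. If $x>0$, the term is at least $\min(h_ax,x^2)\ge\frac12x^2-\frac12(x-h_a)^2$. In both cases the inequality holds for that coordinate.

**Final bound.** Let $\Delta=\mathbb E\|U-H\|^2$. By (9) and the last inequality, $\mathbb E\|U\|^2\le8I(\eta;U)+6\Delta$. With (8), this gives
$$
\mathbb E\|H\|^2\le2\mathbb E\|U\|^2+2\Delta\le\tfrac12\mathbb E\|H\|^2+14\Delta.
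$$
Hence $\mathbb EN_\Gamma(\zeta)\le28\Delta\le1792\,\mathbb E\|\hat\gamma-H/4\|^2$. ∎

**Lemma 3.** *Under (7), $\mathbb EN_\Gamma(\zeta)\le C\,\mathbb EN_\Gamma(g)$ for a universal constant $C$.*

*Proof.* Consider the experiment $Q_\gamma=N(\gamma,I_k)$. Its minimax risk over $\Gamma$ is at least $\mathbb EN_\Gamma(\zeta)/1792$ by Lemma 2. It is at most $34\,\mathbb EN_\Gamma(g)$ by Lemma 1. ∎

### A.2 Doubly Robust Scores

Let $b_a=\mathbb E[\{\pi_a(X)/\hat\pi_a(X)-1\}\{\mu_a(X)-\hat\mu_a(X)\}]$, so that $|b_a|\le\delta_n(a)\epsilon_n(a)$ by Cauchy–Schwarz. For a multi-valued treatment, conditioning on $X$ gives $T=\theta+b+\xi$ with $\mathbb E\xi=0$. Also $\mathbb P_n\ell_f=\langle T,f\rangle_w$, with $\ell_f$ as in (5).

**Lemma 4.** *Under (O), we have $\mathbb E\ell_f=\langle\theta+b,f\rangle_w$, $\ |\ell_f|\le3B\|f\|_\infty$ and $\mathbb E\ell_f^2\le10B^2\|f\|_w^2$.*

*Proof.* The mean follows by conditioning on $(X,A)$ and then on $X$. The two terms of (5) are bounded by $2B\|f\|_\infty$ and $\|f\|_\infty$. The first term has second moment at most
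$$
4\int w_a^2f_a^2\,\mathbb E(\pi_a/\hat\pi_a^2)\,da\le4B^2\|f\|_w^2.
$$
The second term is at most $\|f\|_w$ in absolute value. ∎

### A.3 Proof of Corollary 1

We use two standard Gaussian facts, each valid for $1\le j\le m$.

* (G1) $\mathbb E\max_{|S|\le j}\sum_{a\in S}g_a^2\lesssim j\log(em/j)$, where $S\subseteq\{1,\dots,m\}$.
* (G2) Take $j$ disjoint blocks of size $\lfloor m/j\rfloor$. In each block, the largest $g_a^2$ exceeds $c\log(em/j)$ with probability at least $1/2$, where $c>0$ is universal.

**Part (a).** By (6), it suffices to evaluate $\rho=\mathbb E\max_{|S|\le s}\sum_{m\in S}U_m$, where $U_m=\min(v_m,g_m^2/n)$. Put
$$
t=\max_{s\le m\le k}\min\{v_m,\log(em/s)/n\}.
$$
Choosing $S=\{1,\dots,s\}$ gives $\rho\gtrsim\sum_{j\le s}\min(v_j,1/n)$. Choosing the best index in each of $s$ blocks among the first $m$ indices gives $\rho\gtrsim st$, by (G2).

Conversely,
$$
\rho\le\sum_{j\le s}\min(v_j,1/n)+4st+\sum_{m>s}\mathbb E(U_m-4t)_+.
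$$
A term of the last sum vanishes unless $v_m>t$. In that case $\log(em/s)\le nt$, so $nt\ge1$ and $m\le se^{nt}$. Each such term is at most $(2/n)e^{-2nt}$. The last sum is therefore at most $2st$.

**Part (b).** For the lower bound, take $h$ with $j$ entries equal to $\min(\epsilon,Rj^{-1/q})$, placed at the block maxima in (G2) with $m=k$.

For the upper bound, put $L_j=\min\{\epsilon^2,(k/n)\log(ek/j)+(\delta\epsilon)^2\}$. Let $j$ be the largest index in $\{1,\dots,s\}$ with $R^2j^{-2/q}\ge L_j$, or $j=0$ if there is none. By (G1), the $j$ largest coordinates of $h$ contribute $O(jL_j/k)$ to $\mathcal R$, uniformly in $h$.

If $j<s$, the remaining coordinates are at most $R(j+1)^{-1/q}$ in absolute value. They contribute at most $R^2(j+1)^{1-2/q}/k$. By the choice of $j$, these two bounds are the terms with indices $j$ and $j+1$ in the stated maximum. ∎

## B Proofs of Upper Bounds

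### B.1 Proof of Theorem 1

**Reduction.** Define $\xi_a$ and $b_a$ conditionally on $D_1$, for the levels with $\hat\varpi_a>0$. Put
$$
U_a^{(1)}=\varpi_a1(\hat\varpi_a<\varpi_a/2),\qquad U_a^{(2)}=\hat\varpi_a1(\hat\varpi_a>8\varpi_a),\qquad U_a^{(3)}=\hat\varpi_a\min(4,\xi_a^2)1(\hat\varpi_a\ge\varpi_a/2).
$$
The vector $\hat\psi-\psi$ has at most $2s$ nonzero entries, each of size at most 4. With $z=\tilde\psi-\psi$, Lemma 1 therefore gives
$$
\sum_a\varpi_a(\hat\psi_a-\psi_a)^2\le68\max_{|S|\le s}\sum_{a\in S}\hat\varpi_a\min(4,z_a^2)+32\max_{|S|\le s}\sum_{a\in S}U_a^{(1)}.
$$
If $\hat\varpi_a>0$, then $|z_a|\le|\xi_a|+|b_a|$, and so
$$
\hat\varpi_a\min(4,z_a^2)\le2U_a^{(1)}+8U_a^{(2)}+2U_a^{(3)}+16\varpi_ab_a^2.
$$
The last term gives the nuisance term of the theorem.

**Tail bounds.** Let $\lambda=n\varpi_a$. We claim that, for some $c=c(B)>0$, all $t\ge0$ and $i=1,2,3$,
$$
\mathbb E(U_a^{(i)}-t)_+\lesssim n^{-1}\min(1,\lambda)e^{-cnt}. \tag{10}
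$$

For $i=1$, Chernoff's inequality bounds the left side by
$$
\varpi_ae^{-\lambda/8}1(\varpi_a>t)\le n^{-1}\lambda e^{-\lambda/16}e^{-nt/16}.
$$

For $i=2$, every integer $m>8\lambda$ satisfies
$$
\mathbb P(n\hat\varpi_a\ge m)\le(e\lambda/m)^m\le\min(1,e\lambda)e^{1-m}.
$$
Hence $\mathbb P(U_a^{(2)}>t)\le e^2\min(1,\lambda)e^{-nt}$, and we integrate.

For $i=3$, condition on a fold $D_1$ with $\hat\varpi_a\ge\varpi_a/2$. The summands of $T_a$ are bounded by $3B/\hat\varpi_a$. Their second moment is at most $8B^2\varpi_a/\hat\varpi_a^2+2\le18B^2/\hat\varpi_a$. Bernstein's inequality gives
$$
\mathbb P(|\xi_a|>x\mid D_1)\le2e^{-cn\hat\varpi_ax^2}\qquad\text{for }0\le x\le2.
$$
Thus $\mathbb P(U_a^{(3)}>t\mid D_1)\le2e^{-cnt}1(\hat\varpi_a>0)$. Since $\mathbb P(\hat\varpi_a>0)\le\min(1,\lambda)$, the claim follows.

**Final rate.** By (10), for every $t\ge0$,
$$
\mathbb E\max_{|S|\le s}\sum_{a\in S}U_a^{(i)}\le st+\sum_a\mathbb E(U_a^{(i)}-t)_+\lesssim st+\frac{k_n}ne^{-cnt}.
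$$
Take $t=\log(1+k_n/s)/(cn)$ and use $x/(1+x)\le\log(1+x)$. ∎

### B.2 Proof of Theorem 2

Let $\kappa=20B^2$ and $h\in[-2,2]^k$. By Lemma 4, the variable $V=(\ell_h-\mathbb E\ell_h)/\kappa$ satisfies $|V|\le1$. Hence $\mathbb Ee^V\le e^{\mathbb EV^2}$, and
$$
\mathbb E\exp\{n\langle h,\xi\rangle_w/\kappa\}\le\exp\{n\|h\|_w^2/(2\kappa)\}.
$$
This is (7) for $\zeta=\sqrt{nw/\kappa}\,\xi$ and $\Gamma=\{\sqrt{nw/\kappa}\,h:h\in\Psi\}$. Lemma 3 gives
$$
\mathbb EN_\Psi(\xi)\lesssim\mathbb EN_\Psi(g/\sqrt{nw}). \tag{11}
$$
This holds for every compact solid $\Psi\subseteq[-2,2]^k$, whether or not it contains the true $\psi$.

Since $|\tilde\psi-\psi|\le|\xi|+|b|$, Lemma 1 gives $\|\hat\psi-\psi\|_w^2\le68\{N_\Psi(\xi)+N_\Psi(b)\}$. Now apply (11). ∎

### B.3 Upper Bound in Theorem 3

Every law in $\mathcal P$ satisfies (O) and $\varpi_a\le2Bw_a$. It therefore suffices to treat the loss $\|\cdot\|_w^2$.

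Since $\sum_a(\pi_a-\hat\pi_a)=0$, the triangle inequality gives
$$
\delta_n(a)\le\frac B{w_a}\sum_{a'\ne a}Bw_{a'}\delta_{a'}.
$$
Hence $|b_a|\le B^2\delta_a^*\epsilon_a$.

Let $\tilde\psi_a+\psi_0$ be $T_a$ truncated to $[\bar\mu_a-\epsilon_a,\bar\mu_a+\epsilon_a]$. This interval contains $\theta_a$, so $|\tilde\psi-\psi|\le\min(2\epsilon,|\xi|+|b|)$. Consequently
$$
N_\Psi(\tilde\psi-\psi)\le8N_{\Psi_\epsilon}(\xi)+8N_\Psi(b).
$$
Apply Lemma 1, then (11) with the class $\Psi_\epsilon$, then (6). ∎

### B.4 Upper Bound in Theorem 4

If $\epsilon^2\le1/n$, use $\hat\theta=\bar\mu$, whose loss is at most $\epsilon^2$. Now assume $\epsilon^2>1/n$.

**Estimator.** Let $m=\lceil8n\rho\rceil$. Let $H$ contain the $\min(m,k)$ levels of largest weight, and let $L$ be its complement. Define
$$
J(z)=N_{\Psi_\epsilon}(z)^{1/2}+\|z1_H\|_w+|\langle z,1_L\rangle_w|/\sqrt{w(L)},
$$
dropping the last term if $L$ is empty. Let $\hat\theta$ minimize $J(T-\theta')$ over the compact set of $\theta'\in\mathbb R\mathbf 1+\Psi$ with $|\theta'-\bar\mu|\le\epsilon$.

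Put $d=\hat\theta-\theta$. Since $J$ is symmetric and subadditive, $J(d)\le2J(T-\theta)$. By (11) and Lemma 4,
$$
\mathbb EJ(d)^2\lesssim\rho+\frac{m+1}n+\|b\|_w^2\lesssim\rho+\frac1n+(\delta\epsilon)^2.
$$
It remains to show that $\|d\|_w^2\lesssim J(d)^2+\rho$.

**Levels where the effects dominate.** Write $d=c\mathbf 1+h-h'$ with $h,h'\in\Psi$, and note that $|d|\le2\epsilon$. Let $S=\{a:|h_a-h_a'|\ge|c|/2\}$. On $S$ we have $|d_a|\le6\max(|h_a|,|h_a'|)$. Hence
$$
\|d1_S\|_w^2\le72N_{\Psi_\epsilon}(d)\le72J(d)^2.
$$
Off $S$, the entry $d_a$ has the sign of $c$, and $|c|/2\le|d_a|\le3|c|/2$. Therefore
$$
\|d\|_w^2\le73J(d)^2+\tfrac94c^2w(L\setminus S).
$$
We may assume that $L\setminus S$ is nonempty, which forces $|c|\le4\epsilon$.

**The intercept.** Since $\mathbb P(|g_a|\ge1)\ge1/4$, every $f\in\Psi_\epsilon$ satisfies $\sum_a\min(w_af_a^2,1/n)\le4\rho$. On $S$ we have $\max(|h_a|,|h_a'|)\ge|c|/4$. Applying the bound to $h$ and $h'$, each truncated at $\epsilon$, gives
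$$
\sum_{a\in S}\min(w_ac^2/16,1/n)\le8\rho.
$$
So $S=S_1\cup S_2$, with $|S_1|\le m$ and $c^2w(S_2)\le128\rho$.

As $H$ consists of the $m$ heaviest levels, $w(L\cap S_1)\le w(H\setminus S_1)$. It follows that
$$
c^2w(L\cap S)\le c^2w(H\setminus S)+256\rho\le4\|d1_H\|_w^2+256\rho.
$$
This finishes the proof if $w(L\setminus S)\le w(L\cap S)$.

Otherwise $w(L\setminus S)\ge w(L)/2$. By Cauchy–Schwarz,
$$
\tfrac12|c|\,w(L\setminus S)\le|\langle d,1_L\rangle_w|+\sqrt{w(L)}\,\|d1_S\|_w\lesssim\sqrt{w(L)}\,J(d).
$$
Hence $c^2w(L\setminus S)\lesssim J(d)^2$. ∎

### B.5 Proof of Theorem 5

Write $\Xi(h)=\mathbb P_n\ell_h-\mathbb E\ell_h$. We use the following form of the inequality of Bousquet (2002). Let $W$ be the supremum of the sample means over a separable class of centered functions, each bounded by $M$ and with variance at most $v^2$. Then, with probability at least $1-e^{-y}$,
$$
W\le2\mathbb EW+v\sqrt{2y/n}+4My/(3n).
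$$

**One subspace.** Let $\mathcal H$ consist of the functions with $\|h\|_\infty\le6$ in a subspace of dimension at most $\nu$. Put $r^2=K(\nu+y)/n$ and
$$
W=\sup\{\Xi(h):h\in\mathcal H,\ \|h\|_w\le r\}.
$$
Expanding in an orthonormal basis and using Lemma 4 gives $\mathbb EW\le r\sqrt{10B^2\nu/n}$. Lemma 4 also allows $M=36B$ and $v^2=10B^2r^2$.

So if $K=K(B)$ is large enough, $W\le r^2/8$ with probability at least $1-e^{-y}$. Rescaling functions of norm greater than $r$, on this event we have
$$
\Xi(h)\le(\|h\|_w^2+r^2)/8\qquad\text{for all }h\in\mathcal H. \tag{12}
$$

**Union bound.** Fix $S$, $f\in\mathcal F_S$ and $x>0$. For each $S'$, apply (12) to $\operatorname{span}(1,V_j:j\in S\cup S')$, with
$$
\nu=1+|S|+|S'|,\qquad y=x+1+2|S'|\log(ek/|S'|).
$$
For empty $S'$ take $y=x+1$. Since $\binom kj\le(ek/j)^j$, the failure probabilities sum to at most $e^{-x}$. Moreover $r^2\le K(p_{|S|}+3p_{|S'|}+x/n)$.

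**Final rate.** Let $\hat S$ be the selected set, and put $\bar\theta=\theta+b$. The definition of $\hat\theta$ gives
$$
\|\hat\theta-\bar\theta\|_w^2\le\|f-\bar\theta\|_w^2+2\Xi(\hat\theta-f)+Kp_{|S|}-Kp_{|\hat S|}.
$$
Insert (12) with $S'=\hat S$, and use $\|\hat\theta-f\|_w^2\le2\|\hat\theta-\bar\theta\|_w^2+2\|f-\bar\theta\|_w^2$. With probability at least $1-e^{-x}$,
$$
\|\hat\theta-\bar\theta\|_w^2\le3\|f-\bar\theta\|_w^2+3Kp_{|S|}+Kx/n.
$$
Integrate over $x$ and use $\|\bar\theta-\theta\|_w\le\|\delta_n\epsilon_n\|_w$. ∎

### B.6 Upper Bound in Theorem 6

We allow an unknown intercept. Put
$$
r(R)=\max_{1\le j\le s}\min\{R^2/j,\ j\log(ek/j)/n\}\ge\min(R^2,1/n).
$$
Centering implies $|\theta_a-\psi_0|\le5\epsilon/4$ for all $a$. If $\epsilon^2<1/n$, the constant estimator $\psi_0$ therefore has loss at most $2\epsilon^2\le2r(\epsilon)$.

Now assume $\epsilon^2\ge1/n$. The range of $\theta$ over the cube has length $R=\|\psi\|_1$, so $R\le\min(2,5\epsilon/2)$.

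We approximate $\theta$ by Maurey's argument. If $R>0$, draw $j\ge1$ indices independently with probabilities $|\psi_i|/R$. Add the average of the corresponding functions $R\operatorname{sign}(\psi_i)a_i$ to the intercept. The result is bounded by 3, uses at most $j$ features, and has expected squared error at most $R^2/j$. The intercept alone has squared error at most $R^2$.

Let $j$ be the largest index in $\{1,\dots,s\}$ with $R^2/j\ge j\log(ek/j)/n$, or $j=0$ if there is none. Then $p_j\le1/n+r(R)$. If $j=s$, take $f=\theta$. If $j<s$, some $f$ using at most $j$ features has squared error at most $2R^2/(j+1)\le2r(R)$.

Theorem 5 now bounds the risk by a constant times $r(R)+1/n+(\delta\epsilon)^2\lesssim r(\epsilon)+(\delta\epsilon)^2$. ∎

## C Proofs of Lower Bounds

### C.1 Two Constructions

Both constructions apply to the general treatment spaces of Section 4.2. The pilots are regular and $Y\in\{-1,1\}$. Let $P_0$ have covariate law $P_X$, propensity $\hat\pi$, and a regression $\mu^0$ with $|\mu^0|\le3/4$.

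For centered pilots we take $\mu_a^0=\hat\mu_a-\bar\mu_a+\psi_0$. Then $\theta(P_0)=\psi_0\mathbf 1$ and $|\mu^0-\hat\mu|\le\epsilon/4$. Any regression within $\epsilon/4$ of $\mu^0$ thus satisfies the constraint on $\epsilon_n$.

**Lemma 5.** *For $|f|\le\epsilon$, let $P_f$ have propensity $\hat\pi$ and regression $\mu^0+f/4$. Then $\theta(P_f)=\theta(P_0)+f/4$ and $\mathrm{KL}(P_f^n\|P_0^n)\le nB\|f\|_w^2/2$.*

*Proof.* Given $(X,A)=(x,a)$, the $\chi^2$ divergence is $(f_a/4)^2/\{1-\mu_a^0(x)^2\}\le f_a^2/7$. It bounds the conditional KL divergence. Integrate, using $\hat\pi\le Bw$. ∎

**Lemma 6.** *Let $\delta,\epsilon:\mathcal A\to[0,1]$, and suppose that no point carries more than half of $W=\int w_a\delta_a\,da$. Let $|t|\le\delta\epsilon/(48B^2)$. There are finitely many laws $P_\lambda$ with covariate law $P_X$ such that*
$$
|\pi/\hat\pi-1|\le\delta/2,\qquad|\mu-\mu^0|\le\epsilon/4,\qquad\theta(P_\lambda)=\theta(P_0)+t,
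$$
*and every estimator satisfies*
$$
\mathbb E_{P_0}\|\hat\theta-\theta(P_0)\|_w^2+\max_\lambda\mathbb E_{P_\lambda}\|\hat\theta-\theta(P_\lambda)\|_w^2\ge\|t\|_w^2/4.
$$

*Proof.* **Construction.** We may assume $W>0$. Split $\mathcal A$ into sets $G_+$ and $G_-$, each carrying at least $W/3$. In the continuous case, split evenly. In the finite case, let $G_+$ be a point carrying at least $W/3$ if there is one. Otherwise add points to $G_+$ until its mass first reaches $W/3$.

Define
$$
m_\pm(x)=\int_{G_\pm}\hat\pi_a(x)\delta_a\,da\in\Big[\frac W{3B},BW\Big],\qquad u_a(x)=\pm\frac{W\delta_a}{6B\,m_\pm(x)}\quad\text{for }a\in G_\pm.
$$
Then
$$
\int\hat\pi_a(x)u_a(x)\,da=0,\qquad\frac{\delta_a}{6B^2}\le|u_a(x)|\le\frac{\delta_a}2.
$$

Partition the covariate space into $n^2$ cells of equal probability. By Lyapunov's convexity theorem, a set with atomless measure can be split into two parts on which finitely many given integrable functions have equal integrals. So there is a function $\chi$ with values $\pm1$ such that $\chi m_+$ and $\chi m_-$ integrate to zero on each cell.

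For $\lambda\in\{-1,1\}^{n^2}$, put $\Lambda(x)=\lambda_j\chi(x)$ on cell $j$. Let $P_\lambda$ have
$$
\pi_a=\hat\pi_a(1+\Lambda u_a),\qquad\mu_a=\mu_a^0+t_a-\Lambda t_a/u_a,
$$
where $t_a/u_a=0$ if $\delta_a=0$. These propensities are positive and integrate to one. Both $|t_a|$ and $|t_a/u_a|$ are at most $\epsilon_a/8$. The law is therefore valid and satisfies the stated constraints.

**Functional separation.** As a function of $x$, the ratio $t_a/u_a$ is a multiple of $m_+$ or $m_-$. Hence $\Lambda t_a/u_a$ has mean zero, and $\theta(P_\lambda)=\theta(P_0)+t$.

**Distributional distance.** Given $X=x$, the density of $(A,Y)$ is $\pi_a(1+y\mu_a)/2$. Averaging over $\Lambda(x)=\pm1$ turns $\pi_a$ into $\hat\pi_a$. It turns $\pi_a\mu_a$ into
$$
\hat\pi_a(\mu_a^0+t_a-t_a)=\hat\pi_a\mu_a^0.
$$
The uniform mixture of the $P_\lambda^n$ thus has the same density as $P_0^n$ on the event that all $X_i$ lie in different cells. This event has probability at least $1/2$.

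**Final bound.** For every value of $\hat\theta$, the two squared errors sum to at least $\|t\|_w^2/2$. Integrating over the event above proves the lemma. ∎

### C.2 Lower Bound in Theorem 3

By (6), it suffices to prove lower bounds of order $\rho$ and $N_\Psi(\delta^*\epsilon)$ separately.

**Oracle term.** For $h\in\Psi_\epsilon$, the law $P_h$ of Lemma 5 belongs to $\mathcal P$ and has $\psi=h/4$. Apply Lemma 2 with $\gamma=\sqrt{nBw}\,h$, $Q_\gamma=P_h^n$ and $\zeta=g$. The minimax risk is at least a constant times
$$
\mathbb EN_{\Psi_\epsilon}(g/\sqrt{nBw})\ge\rho/B.
$$

**Nuisance term.** No level carries more than half of $\sum_aw_a\delta_a^*$. Indeed, if some level carries more than half of $\sum_aw_a\delta_a$, the definition of $\delta^*$ lowers its mass to the total of the others and leaves the others unchanged.

Choose $h\in\Psi$ with $|h|\le\delta^*\epsilon$ and $\|h\|_w^2=N_\Psi(\delta^*\epsilon)$. Apply Lemma 6 with $\delta^*$ in place of $\delta$ and with $t=h/(48B^2)\in\Psi$. All the resulting laws belong to $\mathcal P$, so the minimax risk is at least $\|t\|_w^2/8$.

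Every law used here has $\varpi_a\ge w_a/(2B)$. Both bounds therefore also hold for the $\varpi(P)$-weighted loss. ∎

### C.3 Lower Bound in Theorem 4

Since $\mathcal P\subseteq\mathcal P'$, Theorem 3 gives the term $\mathcal R$.

Next take the constant functions $f=c\mathbf 1$ with $|c|\le\epsilon$ in Lemma 5. Lemma 2 in dimension one gives a lower bound of order $\mathbb E\min\{\epsilon^2,g_1^2/(nB)\}\asymp\min(\epsilon^2,1/n)$.

Finally, Lemma 6 with the constant shift $t=\delta\epsilon\mathbf 1/(48B^2)$ gives the term $(\delta\epsilon)^2$. ∎

### C.4 Proof of Proposition 1

Take $B=2$, $\hat\pi_a=1/k$ and $\hat\mu_a=\mu_a^0=(\delta\epsilon/192)\,1(a\le s)$. Then the pilots are exact at $P_0$. Apply Lemma 6 with $t=-\mu^0$. The laws $P_\lambda$ have $\psi=0$, and $\|t\|_w^2=(s/k)(\delta\epsilon/192)^2$. ∎

### C.5 Lower Bound in Theorem 6

It suffices to treat the known intercept.

**Oracle term.** Let $h$ range over the solid set $\{h:\|h\|_0\le s,\ \|h\|_1\le\epsilon\}$, and use Lemma 5 with $f_a=a^Th$. These laws belong to $\mathcal P$. Averaging over signs gives
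$$
\mathbb E_\sigma\|a^T(\sigma h)\|_w^2=\sum_jh_j^2\int a_j^2w_a\,da\le\|h\|_2^2.
$$
So Lemma 2 applies with $\gamma=\sqrt{nB}\,h$ and $\zeta=g$.

Given an estimator $\hat\theta$, let $a^T\hat h$ be the $L_2(w)$ projection of $4(\hat\theta-\psi_0)$ onto the linear functions. Then $\|\hat\theta-\theta\|_w^2\ge\tau\|\hat h-h\|_2^2/16$. The minimax risk is thus at least a constant times
$$
\mathbb E\max_h\sum_i\min(h_i^2,g_i^2/n).
$$
Place $j\le s$ entries equal to $\epsilon/j$ at the block maxima in (G2). This shows that the last expression is at least a constant times $\min\{\epsilon^2/j,\ j\log(ek/j)/n\}$.

**Nuisance term.** Apply Lemma 6 with $t_a=\delta\epsilon\,a_1/(48B^2)$, where $a_1$ is the first coordinate of $a$. The resulting laws have one nonzero coefficient, so they belong to $\mathcal P$. Moreover $\|t\|_w^2\ge\tau(\delta\epsilon)^2/(48B^2)^2$. ∎
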